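\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tO}{\widetilde O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\title{Universality for critical one-dimensional multi-particle DLA:\\ a correction to the supercooled Stefan law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

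\begin{abstract}
We study one-dimensional multi-particle diffusion limited aggregation, a microscopic model for the supercooled Stefan problem, at and near its critical density. We find the scaling limit of the front for all initial configurations whose mass deficit has a continuous limit under diffusive scaling. The limit follows the Stefan law, corrected by a singular term that accounts for particles lost inside the aggregate. For i.i.d.\ data of mean one and any finite variance $\sigma^2>0$, it is the inverse of an integrated Bessel process of dimension $1+2/\sigma^2$, and for $\sigma=0$ it is deterministic. This proves the critical case of a conjecture of Elboim, Nam and Sly, previously known only for Poisson data. We also prove that the speed at Poisson density $1+\eps$ is $(1/3+o(1))\eps$.
\end{abstract}

\section{Introduction}

A supercooled liquid on a half-line freezes according to the Stefan problem
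\begin{equation}\label{pde}
\partial_tV=\tfrac12\partial_{xx}V\ \ (x>\Lambda_t),\qquad V(t,\Lambda_t)=0,\qquad \dot\Lambda_t=\tfrac12\partial_xV(t,\Lambda_t),\qquad V(0,\cdot)=g,
\end{equation}
where $V\ge0$ is the amount of supercooling and $\Lambda$ is the front. Solutions may blow up, and a probabilistic formulation continues them past the blow-up times \cite{DNS,Munoz}. Blore and Hambly \cite{BH} extended this formulation to non-integrable $g$ and used a Laplace transform identity to study data near the critical level $g=1$. By \cite[Proposition 4.1]{BH}, if the \emph{deficit} $\int_0^x(1-g)$ grows like $x^\gamma$, then the front grows like $t^{1/(1+\gamma)}$. The exponent can be read off from the travelling wave $1-e^{-(x-\Lambda_t)/D}$, which has deficit $D$ and speed $1/(2D)$.

We ask what replaces this law for the underlying particle system, one-dimensional multi-particle diffusion limited aggregation (MDLA). Place $\eta(x)$ particles at each integer $x\geq1$, and let them perform independent simple random walks of total jump rate one. The aggregate occupies the sites $x\le R_t$, with $R_0=0$. When a particle at $R_{t-}+1$ jumps to the left, the front $R$ increases by one. That particle is killed, as are all other particles at $R_{t-}+1$. These other particles are called \emph{lost}, and $L_t$ is the number lost by time $t$. We write $T_n=\inf\{t:R_t\geq n\}$.

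For i.i.d.\ Poisson data of mean $\mu$, Kesten and Sidoravicius \cite{KS} proved that $R_t$ is of order $\sqrt t$ when $\mu<1$, and Sly \cite{Sly} proved that $R_t/t$ converges almost surely to a constant $v(\mu)>0$ when $\mu>1$. Below the critical density, models of this kind are described by \eqref{pde}; see \cite{CS,DT,BFH2}. At the critical density, Dembo and Tsai \cite{DT} found the scaling limit of a variant in which no particles are lost, and \cite{BFH1} treats a Brownian version of that variant. For MDLA itself, Sidoravicius and R\'ath \cite{SR} argued heuristically that the lost particles lead to growth of order $t^{2/3}$. Elboim, Nam and Sly \cite{ENS} proved this for Poisson data and identified a random scaling limit. Their multiscale analysis starts from a formula for the jump intensity of $R$ that is special to Poisson data. They conjectured the limit for all i.i.d.\ data of mean one and finite variance \cite[Conjecture 1(3)]{ENS}.

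Our approach does not need Poisson data. Like the phantom particles of \cite{DT}, killed particles continue to walk, and we call them \emph{ghosts}. The other particles are \emph{live}. We also start some ghosts at time zero: unless stated otherwise, one at each site $x\le0$. All the paths $X_i$, live or not, are then independent random walks on $\Z$. Define
\[
H(t,x)=x+\#\{i:X_i(0)\le0,\ X_i(t)>x\}-\#\{i:X_i(0)>0,\ X_i(t)\le x\},\qquad F(x)=H(0,x).
\]
The field $H$ does not depend on the aggregate, and $F(x)=\sum_{y=1}^x(1-\eta(y))$ for $x\ge0$ is the initial deficit. Let $G_t$ be the number of ghosts strictly to the right of $R_t$.

\begin{proposition}[Mass balance]\label{balance}
For all $t\geq0$, $\;G_t=G_0+L_t+H(t,R_t)$.
\end{proposition}
\begin{proof}
At time $t$ there are $G_0+R_t+L_t$ ghosts with $X_i(0)>0$. Subtract the particles with $X_i(0)>0$ and $X_i(t)\le R_t$, which are all ghosts, and add those with $X_i(0)\le0$ and $X_i(t)>R_t$.
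\end{proof}

The main estimate of this paper, Proposition \ref{law}, says that over mesoscopic time intervals
\begin{equation}\label{informal}
\mathrm dR\approx\frac{\mathrm dt}{2G},\qquad \mathrm dL\approx\frac{\mathrm dt}{2G^2}.
\end{equation}
Together with Proposition \ref{balance} this is a closed system. The idea behind \eqref{informal} is visible in \eqref{pde}. Suppose the total deficit $D$ is finite, and put $U(t,x)=\int_x^\infty(1-V)$. Letting the transform variable tend to zero in \cite[Proposition 1.1]{BH} gives $U(t,\Lambda_t)=D$. So $U-D(1-V)$ solves the heat equation and vanishes on the free boundary. It therefore decays, which forces $V$ towards the travelling wave. We apply this argument to the conditional density of ghosts.

In Section \ref{sec:limit} we obtain the scaling limit for general initial data (Theorem \ref{main}). We deduce \cite[Conjecture 1(3)]{ENS} under its stated hypothesis of finite variance, and show that the Stefan exponent $1/(1+\gamma)$ fails for MDLA when $\gamma<1/2$. Parts (1) and (2) of that conjecture concern fixed non-critical densities and are not addressed here. In Section \ref{sec:speed} we prove that $v(\mu)\sim(\mu-1)/3$ as $\mu\downarrow1$ (Theorem \ref{speed}). The constant predicted in \cite{SR} was $1/2$. The value $1/3$ is due to Elboim, Nam and Sly, who announced it in \cite[Section 1.2]{ENS} for a companion paper; we are not aware that a proof has appeared. Sections \ref{sec:layer} and \ref{sec:law} prove the local estimates used in both theorems. No result of \cite{ENS} is used.

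\section{The critical scaling limit}\label{sec:limit}

In this section we consider deterministic configurations $\eta^N$, with deficits $F_N$, as $N\to\infty$.

\begin{itemize}
\item Condition (A): $\eta^N(x)\le N+x$ for all $x\ge1$, and $N^{-1/2}F_N(\lfloor Nx\rfloor)\to f(x)$ locally uniformly on $[0,\infty)$, where $f$ is continuous.
\end{itemize}

\begin{theorem}\label{main}
Assume Condition (A). There is exactly one pair $(D,k)$ of continuous functions on $[0,\infty)$ with $D\geq0$, $k$ non-decreasing, $k(0)=0$, $\int D\dd k=0$ and
\begin{equation}\label{limiteq}
D(x)=f(x)+\int_0^x\frac{\mathrm dy}{D(y)}+k(x).
\end{equation}
Locally uniformly in probability,
\[
N^{-3/2}\,T_{\lfloor Nx\rfloor}\longrightarrow\Phi(x):=2\int_0^xD(y)\dd y .
\]
If $f(x)=o(x^2)$ as $x\to\infty$, then $\Phi$ is a homeomorphism of $[0,\infty)$, and $N^{-1}R_{N^{3/2}t}\to\Phi^{-1}(t)$ in the same sense.
\end{theorem}

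Here $1/0=\infty$, so \eqref{limiteq} requires $D>0$ almost everywhere. Two consequences come before the proof.

\begin{corollary}\label{iid}
Let $\eta(x)$, $x\ge1$, be i.i.d.\ with mean one and variance $\sigma^2<\infty$. Then $(t^{-2/3}R_{st})_{s\geq0}$ converges in law to $\Phi^{-1}$ as $t\to\infty$, where $\Phi=2\int_0^\cdot D$. If $\sigma>0$, then $D/\sigma$ is a Bessel process of dimension $1+2/\sigma^2$ started from zero. If $\sigma=0$, then $D(x)=\sqrt{2x}$. Equivalently, $\Phi^{-1}(s)=\int_0^sZ_u\dd u$, where
\begin{equation}\label{sde}
\mathrm dZ_u=(4\sigma^2-4)Z_u^4\dd u+2\sigma Z_u^{5/2}\dd B_u,\qquad Z_0=\infty .
\end{equation}
For $\sigma>0$, this means that $Z=(3\sigma\varrho)^{-2/3}$, with $\varrho$ a Bessel process of dimension $\frac43+\frac4{3\sigma^2}$ started from zero, instantaneously reflected if it returns there.
\end{corollary}

\begin{proof}
We have $\sum_{x\ge1}\PP(\eta(x)>N+x)\to0$. By Donsker's theorem and Skorokhod's representation, we may apply Theorem \ref{main} conditionally on the data, with $f/\sigma$ a Brownian motion, or $f=0$ if $\sigma=0$. A Bessel process of dimension $d>1$ satisfies $\rho(x)=B(x)+\frac{d-1}2\int_0^x\mathrm dy/\rho(y)$; see \cite[Chapter XI]{RY}. Uniqueness in \eqref{limiteq} then identifies $D$, with $k=0$. Put $Z=1/(2D\circ\Phi^{-1})$. It\^o's formula gives \eqref{sde} while $Z$ is finite. The description through $\varrho$ is the time change for powers of Bessel processes \cite[Proposition XI.1.11]{RY}.
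\end{proof}

\begin{corollary}\label{power}
Let $\eta$ be deterministic, with $F(x)/\sqrt x\to a\in\mathbb R$. Then, in probability,
\[
t^{-2/3}R_t\longrightarrow\Big(\frac{3}{2(a+\sqrt{a^2+8})}\Big)^{2/3}.
\]
In particular, every deficit $F(x)=o(\sqrt x)$ gives $R_t\sim(9/32)^{1/3}t^{2/3}$ in probability.
\end{corollary}
\begin{proof}
Here $f(x)=a\sqrt x$, and \eqref{limiteq} is solved by $D(x)=b\sqrt x$ with $b=a+2/b$, $b>0$.
\end{proof}

\begin{remark}
Theorem \ref{main} also covers dependent data and the near-critical window. Poisson data of mean $1+\theta N^{-1/2}$ give $f(x)=B(x)-\theta x$, which adds the drift $2\theta Z^3$ to \eqref{sde}. These near-critical limits were also announced in \cite[Section 1.2]{ENS}.
\end{remark}

\paragraph{Conventions.}
Put $\ell=\lceil\log N\rceil^4$. We write $a\lesssim b$, or $a=\tO(b)$, if $|a|\le\ell^Cb$ for large $N$. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. The letter $\delta$ denotes an arbitrary fixed positive number, and the constants $C,c$ depend on neither $\delta$ nor $N$. In the estimates, times and lengths are integers unless they are integration variables or are said to be real, and we omit rounding. Times are at most $N^{16}$ and sites satisfy $|x|\le N^{18}$.

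\emph{The estimates below hold outside an event of negligible probability, simultaneously and uniformly in their parameters.} If $\cN$ is a sum of independent indicators, Bernstein's inequality gives
\begin{equation}\label{conc}
|\cN-\E\cN|\le\ell\sqrt{1+\E\cN}
\end{equation}
outside such an event. The same holds conditionally. We apply \eqref{conc} only to counts specified by a bounded number of integers of polynomial size. By a union bound, we may then substitute random values, such as $R_t$ or $G_t$, for these integers.

Let $S$ be a rate one simple random walk from $0$, with kernel $p_t$ and semigroup $P_t$. The kernel is symmetric and decreasing in $|x|$. For $t\geq1$ and $j=0,1,2$ we have the standard bounds
\begin{equation}\label{kernel}
|\nabla^jp_t(x)|\le Ct^{-(j+1)/2}e^{-|x|/\sqrt t},\qquad \PP\Big(\max_{u\le t}|S_u|\geq |x|\Big)\le Ce^{-|x|/\sqrt t}.
\end{equation}
We write $\cF_t$ for the history of all particles, and $n_t(r)$ for the number of live particles in $(R_t,R_t+r]$.

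The local estimates are needed in two settings, each with a deterministic initial configuration. All particles at sites $x\le0$ are initially ghosts, and there are no initial ghosts to the right of a site $W$.
\begin{itemize}
\item[(S)] For Theorem \ref{main}. Condition (A) holds, $M$ is fixed, and $\eta^N(x)$ is replaced by $1$ for $x>(M+1)N$. By \eqref{kernel}, this does not change $T_n\wedge N^{1.6}$ for $n\le MN$, outside a negligible event. Constants may depend on $f$ and $M$. We put
\[W=0,\qquad t_*=N^{1.025},\qquad A_*(t)=\min\{(t/N)^{1.1},N^{0.51}\}.\]
\item[(P)] For Theorem \ref{speed}. With $\eps=N^{-1/2}$, we have $F(x)-F(y)=-\eps(x-y)+\tO(|x-y|^{1/2})$ on $\Z$. We put
\[W=N^6,\qquad t_*=N^{13},\qquad A_*(t)=N.\]
\end{itemize}
In both settings $A_0=\lceil N^{0.05}\rceil$.

We have $\E H(t,\cdot)=P_tF$. Let $\omega_t(d)=\sup_{|x-y|\le d}|P_tF(x)-P_tF(y)|$. This is non-increasing in $t$ and subadditive in the integer $d$, and \eqref{kernel} gives $\omega_t(1)\le C\omega_0(\sqrt t)/\sqrt t$. In (S), $F=O(\sqrt N)$, and $\omega_0(d)=o(\sqrt N)$ for $d=o(N)$. Hence, in both settings,
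\begin{equation}\label{omega}
\begin{gathered}
\omega_0(d)=o(d)\ \text{ for }d\geq\delta\sqrt N,\qquad \omega_{\delta N}(1)=o(1),\qquad\omega_{\delta t_*}(1)\le N^{-c},\\
\omega_{t/2}(1)\le CA_*(t)^{-5/11}\ \text{ for }t\geq t_*.
\end{gathered}
\end{equation}
Finally, with $u_j=2^ju$ and $c$ a small constant, set
\[
\Psi_t(u,y)=\sqrt u\,e^{-cy/\sqrt u}+\sum_{j\geq0:\ u_j\le t}\sqrt{u_j}\,\exp\Big(-c\,\frac{y+R_t-R_{t-u_j}}{\sqrt{u_j}}\Big).
\]

\begin{lemma}\label{free}
\emph{(i)} For $s\le t$ and $d=1+|x-y|+\sqrt{t-s}$, we have $|H(t,x)-H(s,y)|\le C\omega_s(d)+\tO(\sqrt d)$. In (P), $H(t,x)-H(s,y)=-\eps(x-y)+\tO(\sqrt d)$.

For $t\geq\delta N$ the following also hold.
\begin{itemize}
\item[\emph{(ii)}] The mean number of particles per site at time $t$ is $1+o(1)$. Each interval $(x,x+r]$ with $r\geq\ell^3$ contains $(1+o(1))r$ particles.
\item[\emph{(iii)}] For $u\ge1$ and $z\ge0$, at most $C\sqrt ue^{-cz/\sqrt u}+C\ell^2$ particles visit both $(-\infty,x]$ and $(x+z,\infty)$ during $[(t-u)_+,t]$.
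\item[\emph{(iv)}] Each of $R$, $L$, $G$ changes by $\tO(1)$ from time $t$ to time $t+1$.
\item[\emph{(v)}] For each $a>0$ there is $c_a>0$ such that, if $r\geq\ell^3$ and $n_t(r)\le(1-a)r$, then $R_{t+c_ar^2}<R_t+r$.
\item[\emph{(vi)}] $G_t\le G_{t-u}+C\sqrt u$ for $\ell^4\le u\le t$. In (S), $G_s\le C\sqrt t$ for all $s\le t$.
\item[\emph{(vii)}] If $R_t\geq2W$, $u\ge1$ and $y\ge0$, at most $C\Psi_t(u,y)+\tO(1)$ ghosts lie beyond $R_t+y$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The difference equals $x-y+\#\{X_i(s)\le y,X_i(t)>x\}-\#\{X_i(s)>y,X_i(t)\le x\}$. Each count has mean at most $C(d+\omega_s(d))$. The mean of the whole expression is $\E[P_sF(x+S_{t-s})-P_sF(y)]$. Now use \eqref{conc}.

(ii) Use \eqref{omega} and Bernstein's inequality with deviation $r^{3/4}$. The error probabilities are summable over all $r\ge\ell^3$.

(iii) At time $(t-u)_+$, an interval of length $\sqrt u$ contains at most $C\sqrt u$ particles on average. This follows from the second bound in \eqref{omega} if $u\le t/2$, and from the first otherwise. A walk from $y$ visits both sets with probability at most $Ce^{-(|y-x|+z)/(4\sqrt u)}$. Sum over $y$ and use \eqref{conc}.

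(iv) Each site is visited by $\tO(1)$ particles during $[t,t+1]$. So $R$ jumps at rate $\tO(1)$, and each jump kills $\tO(1)$ particles. For $G$, use (i) and Proposition \ref{balance}. At earlier times the same argument bounds the rate by $C\sqrt N$, so the front stays within the range of sites considered.

(v) To advance by $r$, the front needs $r$ distinct live particles to visit $(-\infty,R_t+r]$. By (iii), fewer than $ar$ arrive from the right in time $c_ar^2$.

(vi) A ghost counted by $G_t$ but not by $G_{t-u}$ has visited both $(-\infty,R_t]$ and its complement during $[t-u,t]$. In (S), a ghost counted by $G_s$ has visited both $(-\infty,R_s]$ and its complement during $[0,t]$. Apply (iii).

(vii) Every ghost was, at some real time $s\in[0,t]$, at a site no larger than $\max(R_s,W)\le R_t-\frac12(R_t-R_s)$. Apply (iii) separately to the cases $t-s\le u$ and $u_j<t-s\le u_{j+1}$.
\end{proof}

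Call a pair $(t,A)$ \emph{admissible} if $t\geq\delta t_*$ and $A\geq\delta A_0$, or if we are in (S) with $t\geq\delta N$ and $A\geq\delta\sqrt N$. Since $\delta$ is arbitrary, results for admissible pairs also apply after $t$ and $A$ are multiplied by constants. If $(t,A)$ is admissible and $h\geq A$, then
\begin{equation}\label{flat}
H(s,x)-H(s',y)=o(h)\qquad\text{whenever } s,s'\geq t/2\text{ and } |x-y|+|s-s'|^{1/2}\lesssim h .
\end{equation}
In the first case this follows from Lemma \ref{free}(i) and the third bound in \eqref{omega}. In the second case, $\omega_0(\ell^Ch)$ is $o(\sqrt N)$ if $h\le N^{0.9}$, and $O(\sqrt N)$ always.

The next four propositions are proved in Sections \ref{sec:layer} and \ref{sec:law}. In setting (P), they and the lemmas leading to them are asserted on the event
\begin{equation}\label{eventP}
R_t\geq2W\ \text{ and }\ G_t\le W\qquad\text{for }N^{11}\le t\le N^{16}.
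\end{equation}

\begin{proposition}\label{local}
Let $(t,A)$ be admissible and $G_t\le A$. For a constant $C_1$,
\[R_t-R_{t-u}\geq c\min\{u/A,\ \ell\sqrt u\}\qquad\text{for }C_1A^2\le u\le t.\]
Moreover $\Psi_t(C_1A^2,y)\le CAe^{-c\sqrt{y/A}}+1$, and at most $CAe^{-c\sqrt{y/A}}+\tO(1)$ ghosts lie beyond $R_t+y$.
\end{proposition}

\begin{proposition}\label{crude}
Let $(t,A)$ be admissible. If $A/2\le G_s\le2A$ for $t\le s<t+u$, then
\[R_{t+u}-R_t\lesssim A^{0.4}+u/A,\qquad L_{t+u}-L_t\lesssim A^{0.4}+u/A^2 .\]
If $G_t=A$, then $G_s=(1+o(1))A$ for $t\le s\le t+\ell^3A^2$.
\end{proposition}

\begin{proposition}[Local growth law]\label{law}
Let $t\geq t_*$, $A=G_t\in[A_0,A_*(t)]$ and $u=\lceil A^{2.45}\rceil$. Then $G_s=(1+o(1))A$ for $t\le s\le t+u$, and
\[R_{t+u}-R_t=(1+o(1))\frac u{2A},\qquad L_{t+u}-L_t=(1+o(1))\frac u{2A^2}.\]
\end{proposition}

Call a time $t$ \emph{crowded} if two live particles in $(R_t,R_t+4A_0]$ occupy equal or adjacent sites. If $t$ is not crowded, then $n_t(4A_0)\le2A_0$. So, by Lemma \ref{free}(ii), every $t\geq\delta N$ with $G_t<A_0$ is crowded.

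\begin{proposition}\label{crowded}
Any time interval $[a,b]$ contains at most $A_0^6(1+L_b-L_a)$ crowded times.
\end{proposition}

From any starting time not less than $t_*$, we cut time into consecutive \emph{blocks}. A block starting at $t$, with $A=G_t$, is
\begin{itemize}
\item \emph{short}, of length $1$, if $A<A_0$;
\item \emph{long}, of length $\lceil A^{2.45}\rceil$, if $A_0\le A\le A_*(t)$;
\item \emph{high}, of length $C_0A^2$, otherwise.
\end{itemize}
Write $\Delta$ for the increment over a block. If $C_0$ is large, Propositions \ref{local}--\ref{law} give
\begin{align}
\text{long blocks:}&\quad \Delta t=(2+o(1))A\,\Delta R,\qquad \Delta L=(1+o(1))\Delta R/A;\label{long}\\
\text{high blocks:}&\quad A\le\Delta R\lesssim A,\qquad\Delta L\lesssim A^{0.4}.\label{high}
\end{align}
For the lower bound in \eqref{high}, apply Proposition \ref{local} at the end of the block with $2A$ in place of $A$.

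\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $(D_1,k_1)$ and $(D_2,k_2)$ solve \eqref{limiteq}. On an interval where $D_1>D_2$, the function $k_1$ is constant and so $D_1-D_2$ is non-increasing. Since $D_1(0)=D_2(0)$, this proves uniqueness. Existence will follow from Step 3.

We work in (S). By Lemma \ref{free}(i) and Proposition \ref{balance},
\begin{equation}\label{GFL}
G_t=F(R_t)+L_t+o(\sqrt N)\qquad\text{for }t\le N^{1.6}.
\end{equation}

\emph{Step 1: $R_{t_*}=o(N)$.} By \eqref{GFL} and Lemma \ref{free}(vi), $L_{t_*}\le C\sqrt{t_*}$. A jump of $R$ without a loss requires exactly one live particle at $R+1$, so such jumps occur at rate at most $1/2$. There are at most $L_{t_*}$ other jumps up to time $t_*$. Hence $R_{\delta N}\le\delta N$.

From time $\delta N$ on, move forward by one unit of time from a crowded time, and by $cA_0^2$ units from any other time. By Lemma \ref{free}(iv),(v), the front advances by $\tO(1)$ in the first case and by at most $4A_0$ in the second. Proposition \ref{crowded} gives
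\[R_{t_*}\le\delta N+\tO(A_0^6\sqrt{t_*})+Ct_*/A_0=\delta N+o(N).\]

\emph{Step 2: at time $t_0=N^{1.47}$ we have $R_{t_0}=o(N)$ and $L_{t_0}=o(\sqrt N)$.} Let $t'$ be the first time at which $G>\delta\sqrt N$, or $t_0$ if that is earlier. By Lemma \ref{free}(vi), $G_t\geq\delta\sqrt N/2$ forces $t\geq c\delta^2N$. So Lemma \ref{free}(iv) and \eqref{GFL} give $L_{t'}=O(\sqrt N)$.

We claim that $R_{t'}=o(N)$. By Step 1 we may assume that $t'>t_*$, and we cut $[t_*,t']$ into blocks. Proposition \ref{crowded} shows that short blocks advance the front by $\tO(N^{0.8})$ in total. A long block has $\Delta R\le\sqrt{\Delta t\,\Delta L}$ by \eqref{long}, so long blocks contribute at most $\sqrt{t_0L_{t'}}=O(N^{0.985})$. A high block starting at $t$ has $A>(t/N)^{1.1}$ and length at most $t$. By \eqref{high}, high blocks contribute
\[\tO\Big(\int_{t_*}^\infty(N/s)^{1.1}\dd s\Big)=o(N).\]
The last, incomplete, block contributes $\tO(N^{0.725})$. This proves the claim.

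It follows from \eqref{GFL} that $G=L+o(\sqrt N)$ on $[0,t']$. Suppose that $G_{t'}>\delta\sqrt N$. During the last passage of $G$ from $\delta\sqrt N/2$ to $\delta\sqrt N$, the loss would be at least $\delta\sqrt N/3$. But Proposition \ref{crude}, with $A=\delta\sqrt N$, bounds this loss by $\tO(N^{0.47})$. Hence $t'=t_0$ and $G_{t_0}\le\delta\sqrt N$. As $\delta$ is arbitrary, Step 2 follows.

\emph{Step 3: identification of the limit.} Letting $\delta\downarrow0$ slowly, the estimates above hold with deterministic error terms on events of probability tending to one. We argue deterministically on these events.

Form blocks with endpoints $t_0<t_1<\cdots$, stopping when $R\geq MN$ or $t\geq N^{1.55}$. Note that $A_*(t)=N^{0.51}$ for $t\geq t_0$. We check by induction that $L$ and $G$ remain $O(\sqrt N)$, so that no block is high. At the last endpoint with $G<\sqrt N$, \eqref{GFL} gives $L\le C\sqrt N$. The next block adds $o(\sqrt N)$ to $L$. By \eqref{long}, the later blocks add at most $2(M+1)\sqrt N$. With \eqref{GFL}, this closes the induction.

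Each block therefore has $\Delta t=o(N^{3/2})$, $\Delta R=o(N)$ and $\Delta L=o(\sqrt N)$. Short blocks contribute $\tO(N^{0.8})$ to the total time and advance. By \eqref{long} the total time is $O(N^{3/2})$, so we stop because $R\geq MN$.

For $x\in[0,M]$, let $t(x)$ be the first endpoint with $R\geq Nx$. Put $K_N(x)=L_{t(x)}/\sqrt N$ and $D_N(x)=G_{t(x)}/\sqrt N$. Then $K_N$ is bounded and non-decreasing, with jumps $o(1)$, and
\[K_N(0)=o(1),\qquad 0\le D_N=f+K_N+o(1).\]
Fix $x<x'$ and $a>0$. Once $K_N$ exceeds $K_N(x)+\operatorname{osc}_{[x,x']}f+a$, we have $D_N\geq a-o(1)$ up to $x'$. So \eqref{long} gives
\[K_N(x')-K_N(x)\le\operatorname{osc}_{[x,x']}f+a+(x'-x)/a+o(1).\]
Thus every subsequence has a further subsequence along which $K_N\to K$ and $D_N\to D=f+K$ uniformly, with $K$ continuous.

By \eqref{long}, $\mathrm dK=\mathrm dx/D$ on $\{D>0\}$. The blocks starting with $G\le2a\sqrt N$ advance the front by at most $3a\sqrt N\,L_{t(M)}+o(N)\le CaN$. So $\{D<a\}$ has measure at most $Ca$, and $\{D=0\}$ is null. Hence \eqref{limiteq} holds on $[0,M]$ with $\mathrm dk=\one_{\{D=0\}}\mathrm dK$. By uniqueness, the whole sequence converges. Summing the first relation in \eqref{long} gives $N^{-3/2}t(x)\to\Phi(x)$ uniformly, and hence the same limit for $T_{\lfloor Nx\rfloor}$.

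Finally, $\Phi$ is strictly increasing. By Cauchy--Schwarz and \eqref{limiteq}, $x^2\le\frac12\Phi(x)(D(x)-f(x))$. If $f(x)=o(x^2)$ and $\Phi$ were bounded, this would force $D(x)\to\infty$, a contradiction. The statement about $R$ follows by inversion.
\end{proof}

\section{Asymptotic speed}\label{sec:speed}

In this section the $\eta(x)$ are i.i.d.\ Poisson with mean $\mu=1+\eps$, and $N=\eps^{-2}$. By \cite[Theorem 1]{Sly}, $R_t/t$ converges almost surely to a constant $v(\mu)>0$.

\begin{theorem}\label{speed}
We have $\displaystyle\lim_{\mu\downarrow1}\frac{v(\mu)}{\mu-1}=\frac13$.
\end{theorem}

Here $t\to\infty$ before $\eps\to0$, so we need estimates that are uniform in time. We use the Poisson structure exploited in \cite[Section 2]{Sly}. The trajectories form a Poisson process, and the path of the front up to time $t$ is determined by the trajectories that meet it. So, given $(R_s)_{s\le t}$, the numbers of live particles at the sites $x$ are independent and Poisson, with means $\mu\pi_t(x)$, where
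\[\pi_t(x)=\PP\big(x+S_u>R_{t-u}\text{ for all real }u\in[0,t]\ \big|\ R\big).\]
In its own filtration, $R$ has intensity $\nu_t=\frac\mu2\pi_t(R_t+1)\le1$. Define $\bar G_t=\mu\sum_{x>R_t}(1-\pi_t(x))$.

\begin{lemma}\label{identity}
For any bounded time interval, with $\Delta$ denoting increments over it,
\[\E\,\Delta(\bar G^2)=\E\Big[-2\eps\int\bar G_{s-}\dd R_s+2\int\bar G_{s-}\dd L_s+\mu^2\Delta R\Big]+O(\E\,\Delta L).\]
\end{lemma}
\begin{proof}
Between jumps of $R$, the function $\pi$ solves the discrete heat equation and vanishes at $R_t$. Summing over $x$ gives $\mathrm d\bar G=\nu\dd t$. A jump removes the first term of the sum. Thus $\mathrm d\bar G_t=\nu_t\dd t-(\mu-2\nu_{t-})\dd R_t$. Squaring, and using that $\nu$ is the intensity of $R$, we obtain
\[\E\,\Delta(\bar G^2)=\E\int\big(-2\eps\bar G_{s-}+4\nu_{s-}\bar G_{s-}+(\mu-2\nu_{s-})^2\big)\dd R_s.\]
When $j$ live particles are at $R+1$, the mean rate of loss is $j(j-1)/2$. Given the past of $R$, this has expectation $2\nu^2$. Hence $\E\int\phi\dd L=\E\int2\nu_{s-}\phi\dd R$ for $\phi=1$ and for $\phi=\bar G_{s-}$.
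\end{proof}

The next lemma is a version of the amplification argument of \cite{Sly}, with polynomial dependence on $\eps$.

\begin{lemma}\label{memory}
For small $\eps$, every $\tau\geq N^{10}$ that is a power of two, and every integer $t\geq\tau$, however large,
\[\PP(R_t-R_{t-\tau}<\tau^{0.6})\le\exp(-\tau^{0.04}).\]
\end{lemma}

\begin{proof}
Call $(t,\tau)$ bad if $t\geq\tau$ and this event occurs. Note that $\eps\geq\tau^{-0.05}$, and put $b=\tau^{0.1}$. Apply the maximal inequality to the martingale $\exp(-\frac\eps4R+(1-e^{-\eps/4})\int\nu)$, started from each integer time. Outside an event of probability $C\tau^2e^{-\eps b/4}$,
\begin{equation}\label{lowerR}
R_s-R_{s'}\geq(1-\eps/8)\int_{s'}^s\nu_u\dd u-b\qquad\text{for all real }(t-\tau^2)_+\le s'\le s\le t.
\end{equation}
Assume \eqref{lowerR}, and that no $(s,2^j\tau)$ is bad for $j\geq1$ and integer $s\in[t-\tau^2,t]$. We show that $(t,\tau)$ is not bad.

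Let $J_j$ be the real interval $[(t-\tau^2+1+4j\tau)_+,t]$. For $s\in J_0$ and $4\tau\le u\le s$ we have $R_s-R_{s-u}\geq(u/4)^{0.6}$. So the walk defining $\nu_s$ meets the front at some $u\geq4\tau$ with probability at most $Ce^{-c\tau^{0.1}}$. It stays above $R_s$ up to $u=4\tau$ with probability at least $c\tau^{-1/2}$. Hence $\nu\geq c\tau^{-1/2}$ on $J_0$.

Suppose that $\nu\geq\alpha$ on $J_j$, where $c\tau^{-1/2}\le\alpha\le4\tau^{-0.4}$. Put $\alpha'=(1-\eps/8)\alpha$ and $u_0=b/\alpha'$. For $s\in J_{j+1}$ and $u\le4\tau\wedge s$, \eqref{lowerR} gives $R_s-R_{s-u}\geq\alpha'(u-u_0)_+$. Let $\theta>0$ solve $\cosh\theta-1=\alpha'\theta$. Then $\theta=2\alpha'(1+O(\alpha^2))$, and $e^{-\theta(S_u+\alpha'u)}$ is a martingale. Let $Y$ be the position at time $u_0$ of $1+S$ absorbed at zero, so that $\E Y=1$ and $\E Y^2\le C\sqrt{u_0}$. Then
\[\PP\big(1+S_u>-\alpha'(u-u_0)_+\text{ for all }u\big)\geq\E[1-e^{-\theta Y}]\geq\theta(1-C\theta\sqrt{u_0}).\]
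Since $\theta\sqrt{u_0}\le C\tau^{-0.15}\le C\eps^3$, we get $\nu\geq(1+\eps)(1-\eps/8)(1-o(\eps))\alpha\geq(1+\eps/2)\alpha$ on $J_{j+1}$.

After $O(\eps^{-1}\log\tau)=o(\tau)$ repetitions, $\nu\geq4\tau^{-0.4}$ on $[t-\tau,t]$. By \eqref{lowerR}, $(t,\tau)$ is not bad.

Fix $\bar t$, and let $p(\tau)=\max_{t\le\bar t}\PP((t,\tau)\text{ is bad})$. We have shown that
\[p(\tau)\le C\tau^2e^{-\tau^{0.05}/4}+(\tau^2+1)\sum_{j\geq1}p(2^j\tau).\]
As $p(\tau)=0$ for $\tau>\bar t$, downward induction on $\tau$ proves the bound, uniformly in $\bar t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{speed}]
\emph{Step 1: restarting.} Splitting the time at which the walk meets the front dyadically, \eqref{kernel} gives
\begin{equation}\label{pitail}
\sum_{x>R_t+y}(1-\pi_t(x))\le C\Psi_t(u,y)\qquad\text{for all }u\geq1,\ y\ge0.
\end{equation}
By Lemma \ref{memory}, uniformly in $t$, we have $\E\bar G_t^p\le C_pN^{5p}$ for every $p$. Also, outside a negligible event, the left side of \eqref{pitail} is negligible for $y=N^6$.

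Fix any integer time $t_0$. At that time discard all ghosts, and add at each $x\in\Z$ an independent Poisson number of new ghosts with mean $\mu(1-\pi_{t_0}(x))$. Shift coordinates so that $(t_0,R_{t_0})$ becomes $(0,0)$, but continue to define $\pi$ and $\bar G$ from the whole history of the front. The total configuration is now i.i.d.\ Poisson with mean $\mu$. Outside a negligible event, it has no ghosts beyond $W=N^6$ and satisfies the bound in (P) on $[-N^{20},N^{20}]$. We may alter the configuration outside this interval, since those particles do not reach $[-N^{18},N^{18}]$ by time $N^{16}$.

Conditionally on the configuration, we are therefore in (P). Lemma \ref{memory} and Lemma \ref{free}(vii), with $u$ of order $N^{10}$ and $y=0$, show that \eqref{eventP} holds outside a negligible event. All estimates below are uniform in $t_0$.

\emph{Step 2: high blocks disappear.} Form blocks from $t_*$. By \eqref{long} and \eqref{high}, a block starting with $G\geq N^{0.9}$ has $\Delta L\le\eps\Delta R/2$ and $\sqrt{\Delta t}\le C\Delta R$. Consider consecutive such blocks with total advance $z$. They last at most $Cz^2$. By Proposition \ref{balance} and Lemma \ref{free}(i), the increment of $G$ over them is at most
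\[-\eps z/2+\tO(\sqrt z)\le-\eps z/4+\tO(\sqrt N).\]
Since $G_{t_*}\le N^6$, a run of such blocks starting at $t_*$ has $z\le CN^{6.5}$, and ends before time $N^{14}$. Any later run starts with $G\le2N^{0.9}$, and keeps $G\le3N^{0.9}$. So no high block meets $I=(N^{14},N^{15}]$.

\emph{Step 3: $\bar G$ is close to $G$.} Let $t\in I$, $A=\max(G_t,A_0)$ and $y=\ell A$. By Proposition \ref{local}, $\tO(1)$ ghosts lie beyond $R_t+y$. The left side of \eqref{pitail} is also $\tO(1)$: use Proposition \ref{local}, and Lemma \ref{memory} for the terms of $\Psi$ that reach back before the restart. The interval $(R_t,R_t+y]$ contains $\mu y+\tO(\sqrt y)$ particles, so $n_t(y)=\mu y-G_t+\tO(\sqrt y)$. The conditional Poisson law of the live particles gives $n_t(y)=\mu y-\bar G_t+\tO(\sqrt y)$. Hence $\bar G_t=G_t+\tO(\sqrt A)$. Between integer times, $\bar G$ changes by $\tO(1)$.

\emph{Step 4: conclusion.} Now let $\Delta$ denote increments over $I$. Lemma \ref{memory} gives $\Delta R\geq cN^9$. Proposition \ref{balance} and Lemma \ref{free}(i) then give $\Delta L\le2\eps\Delta R$. By Proposition \ref{crowded}, there are $O(N^{-0.2}\Delta R)$ short blocks, and $\bar G\le2A_0$ on each. The short blocks and the two incomplete blocks at the ends thus contribute $o(\Delta R)$ to each of $|I|$, $\Delta R$, $\int\bar G_{s-}\dd R_s$ and $\int\bar G_{s-}\dd L_s$. Summing \eqref{long} over the long blocks, we find
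\[2\int_I\bar G_{s-}\dd R_s=(1+o(1))|I|+o(\Delta R),\qquad\int_I\bar G_{s-}\dd L_s=(1+o(1))\Delta R.\]

The exceptional event contributes negligibly to the expectations, because $\sup_I\bar G$, $\Delta R$ and $\Delta L$ have all moments polynomial in $N$. Indeed, $\bar G$ increases at rate at most one, $R$ is dominated by a rate one Poisson process, and every lost particle must reach the front. Lemma \ref{identity} now reads
\[O(N^{10})=-(1+o(1))\,\eps|I|+(3+o(1))\,\E\Delta R.\]
Since $\eps|I|\gg N^{10}$, this gives $\E\Delta R/|I|=(1/3+o(1))\eps$, uniformly in $t_0$. Poisson domination also gives $\E R_t/t\to v(\mu)$, and the theorem follows.
\end{proof}

\section{The boundary layer}\label{sec:layer}

In this section we show that the ghosts ahead of the front form a layer of width comparable to $G$, and that the live density vanishes linearly at the front, up to logarithms.

\begin{proof}[Proof of Proposition \ref{local}]
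Choose a constant $K$ with $\E(S_{Kh^2}-h)_+\geq4h$ for all large $h$. Let $h\geq A$ and $s-Kh^2\geq t/2$. By Lemma \ref{free}(ii) and \eqref{conc}, for each $x$ more than $2h$ particles satisfy $X_i(s-Kh^2)\le x$ and $X_i(s)>x+h$. For $x=R_{s-Kh^2}$ they are all ghosts. Therefore
\begin{equation}\label{push}
G_s\le2h\quad\Longrightarrow\quad R_s-R_{s-Kh^2}>h .
\end{equation}
Take $h=\lceil\max(A,\sqrt u/\ell)\rceil$ and $n=\lfloor u/(2Kh^2)\rfloor$. If $C_1$ is large, then $1\le n\le\ell^2$. Suppose that $R_t-R_{t-u}\le nh$. Since $L$ is non-decreasing, Proposition \ref{balance} and \eqref{flat} give $G_s\le G_t+o(h)\le2h$ for $s\in[t-u/2,t]$. Applying \eqref{push} $n$ times yields a contradiction. So $R_t-R_{t-u}>nh\geq cu/h$, which is the first claim.

Insert this bound in $\Psi_t$. The terms for which the minimum is $\ell\sqrt{u_j}$ are negligible. For the others, use $y/\sqrt{u_j}+\sqrt{u_j}/(2A)\geq\sqrt{y/A}$ and $\sum_j\sqrt{u_j}e^{-c\sqrt{u_j}/A}\le CA$. The last claim follows from Lemma \ref{free}(vii).
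\end{proof}

Write $\mathsf Q_s(\beta,d)$ for the property that $n_s(r)\le\beta r^2$ for all $r\geq d$. Let $\xi_i\geq1$ be the distances of the live particles from the front at time $s$. Let $\cN_r$ be the number of these particles that visit $(-\infty,R_s+r]$ by time $s+2d^2$. Under $\mathsf Q_s(\beta,d)$, \eqref{kernel} gives
\begin{equation}\label{visit}
\E[\cN_r\mid\cF_s]\le C\sum_ie^{-\xi_i/(2r)}\le C\beta r^2\qquad\text{for }r\geq d.
\end{equation}
If $\cN_d<d$, the front cannot reach $R_s+d$ by time $s+2d^2$. Hence
\begin{equation}\label{few}
\cN_d<d\quad\Longrightarrow\quad\text{at most $\cN_d$ particles are killed during }(s,s+2d^2].
\end{equation}
The conclusion remains true if some live particles are deleted at time $s$.

\begin{lemma}\label{regular}
If $A=G_t$ and $(t,A)$ is admissible, then $n_t(r)\lesssim(r\vee A^{0.6})^2/A$ for all $r\geq1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the front moves at most diffusively.} We have $t\geq cA^2$, by Lemma \ref{free}(vi) in (S) and by \eqref{eventP} in (P). Let $s_0=t-c_0A^2$ and $A'=G_{s_0}$. For small $c_0$ we have $s_0\geq t/2$, and $A'\geq A/2$ by Lemma \ref{free}(vi).

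By Proposition \ref{local}, there is a constant $K$ such that at least $A'/2$ ghosts lie in $(R_{s_0},R_{s_0}+KA']$ at time $s_0$. So $n_{s_0}(KA')\le(K-1/3)A'$. If $c_0$ is small, Lemma \ref{free}(v) gives $R_t-R_{s_0}<KA'$. Then Proposition \ref{balance} and \eqref{flat} give $A'\le A+o(A')$. Thus $R_t-R_{s_0}\le2KA$.

The particles in $(-\infty,R_{s_0}]$ at time $s_0$ are ghosts. For fixed $x$ and $s\in[t-c_0A^2/2,t]$, the particles with $X_i(s_0)\le x$ have mean density at least $c$ on $(x,x+(2K+1)A]$ at time $s$. By \eqref{conc}, $n_s(r)\le(1-c)r$ for $\sqrt A\le r\le A$. Using Lemma \ref{free}(v) again, we find $c_1>0$ such that
\begin{equation}\label{holder}
R_s-R_{s-u}\le C\sqrt u\qquad\text{for }s\in[t-c_1A^2,t]\text{ and real }u\in[A,c_1A^2].
\end{equation}

\emph{Step 2: the density near the front is small.} Fix $b\in(0,\sqrt{c_1})$, and let $s\in[t-c_1A^2,t]$ and $\sqrt A\le r\le bA$. By \eqref{holder}, a particle counted by $n_s(r)$ satisfies
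\[X_i(s-u)-X_i(s)>-(C+1)\sqrt u\qquad\text{for all }u\in[b^2A^2,c_1A^2].\]
By time reversal and Lemma \ref{free}(ii), the mean number of such particles in a fixed interval of length $r$ is at most
\[2r\,\PP\big(S_u>-(C+1)\sqrt u\text{ for all }u\in[b^2A^2,c_1A^2]\big).\]
By Donsker's theorem and the law of the iterated logarithm at zero, this probability is arbitrarily small when $b$ is small and $N$ is large. So for each $a\in(0,1)$ there is $b$ with $n_s(r)\le ar$ for $\sqrt A\le r\le bA$. For larger $r$ we have $n_s(r)\le2r$. Therefore $\mathsf Q_s(\beta_0,d_0)$ holds for all $s\in[t-c_1A^2,t]$, where $d_0=\lfloor abA/2\rfloor$ and $\beta_0=a/d_0$.

\emph{Step 3: iteration.} We claim that there are constants $c_2,C_2$ such that, if $\beta\geq1/A$, $d\geq A^{0.6}$ and $\beta d\le c_2$, then
\begin{equation}\label{improve}
\mathsf Q_s(\beta,d)\quad\Longrightarrow\quad\mathsf Q_{s+d^2}(C_2\beta,d'),\qquad d'=\lceil\max(\beta d^2,A^{0.6})\rceil .
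\end{equation}
By \eqref{conc}, \eqref{visit} and \eqref{few}, the front advances by at most $C\beta d^2<d$. For $r\geq d$ this gives $n_{s+d^2}(r)\le\cN_{2r}\le C\beta r^2$. For $d'\le r<d$, a particle counted by $n_{s+d^2}(r)$ has stayed above $R_s$ and ends in $(R_s,R_s+Cr]$. By reflection and \eqref{kernel}, the conditional mean number of such particles is at most
\[\sum_i\sum_{y=1}^{Cr}\big(p_{d^2}(\xi_i-y)-p_{d^2}(\xi_i+y)\big)\le\frac{Cr^2}{d^2}\sum_ie^{-\xi_i/d}\le C\beta r^2 .\]
As $\beta r^2\geq A^{0.2}$, \eqref{conc} proves \eqref{improve}.

Iterate from $(\beta_0,d_0)$, stopping at the first $J$ with $d_J=\lceil A^{0.6}\rceil$. Put $\theta_j=2C_2\beta_jd_j$, and choose $a$ so that $\theta_0\le\min(1/2,c_2)$. For $j+1<J$ we have $\theta_{j+1}\le\theta_j^2$ and $d_{j+1}\le d_j/2$. Since $\theta_j\geq1/A$, it follows that $J=O(\log\log N)$, so $\beta_J=C_2^J\beta_0\lesssim1/A$. The iteration takes time $\sum_{j<J}d_j^2\le2d_0^2\le c_1A^2$. We can therefore start it so that it ends at time $t$.
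\end{proof}

\section{The local growth law}\label{sec:law}

It remains to prove Propositions \ref{crude}--\ref{crowded}. We first compute the mean advance and loss over a short interval. The main observation is that a particle has no effect on the front while it is live.

For $A\geq\delta A_0$, call a time $t$ \emph{$A$-regular} if $n_t(r)\le\ell^{C_3}(r\vee A^{0.6})^2/A$ for all $r$. This event is in $\cF_t$. By Lemma \ref{regular}, we can fix $C_3$ so that $t$ is $A$-regular whenever $(t,A)$ is admissible and $A/2\le G_t\le2A$. Put
\[d=\lceil A^{0.7}\rceil,\qquad\tau=d^2,\qquad m=\lceil\ell^{C_3+1}A^{0.4}\rceil,\]
\[Y^R_t=(R_{t+2\tau}-R_{t+\tau})\wedge m,\qquad Y^L_t=(L_{t+2\tau}-L_{t+\tau})\wedge m .\]
Let $q_s(a)=p_s(a-1)-p_s(a+1)$ for $a\in\Z$. For $a\geq1$, this is the probability that a walk from $a$ is at $1$ at time $s$ and has not visited $0$. With $\xi_i$ the distances of the live particles from the front at time $t$, set $Q_s=\sum_iq_s(\xi_i)$.

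\begin{lemma}\label{means}
If $t$ is $A$-regular, the conditional probability given $\cF_t$ that more than $m$ particles are killed during $(t,t+2\tau]$ is negligible. Moreover $Q_s\lesssim1/A$ for real $s\in[\tau,2\tau]$, and
\[\E[Y^R_t\mid\cF_t]=\frac12\int_\tau^{2\tau}Q_s\dd s+\tO(A^{0.3}),\qquad\E[Y^L_t\mid\cF_t]=\frac12\int_\tau^{2\tau}Q_s^2\dd s+\tO(A^{-0.7}).\]
\end{lemma}

\begin{proof}
Condition on $\cF_t$ and shift $(t,R_t)$ to $(0,0)$. By \eqref{visit} and Bernstein's inequality, $\E[\cN_d;\cN_d>m]$ is negligible. Since $m<d$, the first claim follows from \eqref{few}. There are $\tO(A^{0.4})$ particles with $\xi_i\le\ell d$. By \eqref{kernel}, the others contribute negligibly to every sum below. As $q_s\le C/\tau$, we get $Q_s\lesssim1/A$.

\emph{A deterministic estimate.} Let $\rho$ be a non-decreasing, right-continuous, integer-valued path with $\rho_0=0$. Let $q^\rho_s(a)$ be the probability that a walk from $a\ge1$ stays strictly above $\rho$ on $[0,s]$ and is at $\rho_s+1$ at time $s$. We claim that, if $\rho_{2\tau}\le m$,
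\begin{equation}\label{L2}
\|q^\rho_\cdot(a)-q_\cdot(a)\|_{L^2[\tau,2\tau]}\lesssim m^{3/2}/\tau\lesssim A^{-0.8}.
\end{equation}
Fix $s\in[\tau,2\tau]$ and put $k=\rho_s$. Let $\vartheta_s$ be the smaller of $\tau/2$ and the time since the last jump of $\rho$, and put $s'=s-\vartheta_s$. Let $\psi(y)$ be the probability that the walk has stayed above $\rho$ on $[0,s']$ and is at $y>k$ at time $s'$. Comparison with the constant barriers $k$ and $0$ gives
\[p_{s'}(y-a)-p_{s'}(y+a-2k)\le\psi(y)\le p_{s'}(y-a)-p_{s'}(y+a).\]
The lower bound also holds when $a\le k$, as it is then non-positive. The two bounds differ by at most $Cm/\tau$.

We have $q_s^\rho(a)=\sum_{y>k}\psi(y)q_{\vartheta_s}(y-k)$. The lower bound for $\psi$ is antisymmetric about $k$, so substituting it in this sum gives exactly $q_s(a-k)$. Also
\[\sum_{y\geq1}q_\vartheta(y)=p_\vartheta(0)+p_\vartheta(1)\le C(1+\vartheta)^{-1/2},\qquad|q_s(a-k)-q_s(a)|\le Cm\tau^{-3/2}.\]
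Hence $|q^\rho_s(a)-q_s(a)|\le Cm\tau^{-1}(1+\vartheta_s)^{-1/2}$. Since $\rho$ has at most $m$ jumps, $\int_\tau^{2\tau}(1+\vartheta_s)^{-1}\dd s\lesssim m$. This proves \eqref{L2}.

\emph{Deleting particles.} Let $R^{ij}$ be the front of the system driven by the same walks, with particles $i$ and $j$ deleted. It is independent of $X_i$ and $X_j$. Both particles are live at time $s$ exactly when they stay above $R^{ij}$ on $[0,s]$, and in that case $R=R^{ij}$ on $[0,s]$. The mean rate of loss is half the number of ordered pairs of distinct live particles at $R+1$. Therefore
\[\E\int_\tau^{2\tau}\one_{\{R_{s-}\le m\}}\dd L_s=\frac12\sum_{i\neq j}\E\int_\tau^{2\tau}\one_{\{R^{ij}_s\le m\}}\,q_s^{R^{ij}}(\xi_i)\,q_s^{R^{ij}}(\xi_j)\dd s .\]
The integral on the left is at most $\cN_d$. On $\{\cN_d\le m\}$ it equals $Y^L$, and $R^{ij}_{2\tau}\le m$ for all $i,j$. So, up to negligible errors, the left side is $\E Y^L$ and \eqref{L2} applies on the right.

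Since $\|q_\cdot(a)\|_{L^2[\tau,2\tau]}\le CA^{-0.7}$, replacing $q^{R^{ij}}$ by $q$ costs $\tO(A^{-1.5})$ for each of $\tO(A^{0.8})$ pairs. Adding the diagonal terms costs $\tO(A^{-1})$. This proves the formula for $Y^L$. For $Y^R$, delete one particle and use that the rate of $R$ is half the number of live particles at $R+1$. By \eqref{L2}, the error is $\tO(\sqrt\tau A^{-0.8})$ for each of $\tO(A^{0.4})$ particles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crude}]
Let $t_j=t+j\tau$. For $Y=Y^R$ or $Y^L$, consider
\[\one_{\{t_j\text{ is $A$-regular}\}}\big(Y_{t_j}-\E[Y_{t_j}\mid\cF_{t_j}]\big).\]
These are martingale differences along even $j$ and along odd $j$, and are bounded by $m$. By Lemma \ref{means}, their conditional variances are $\tO(m\tau/A)$ for $R$ and $\tO(m\tau/A^2)$ for $L$. We apply the martingale form of Bernstein's inequality \cite{Freedman}. If every $t_j<t+u$ is $A$-regular, and $n=\lceil u/\tau\rceil-1$, it gives
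\begin{equation}\label{sums}
\begin{aligned}
R_{t+u}-R_t&=\sum_{j<n}\E[Y^R_{t_j}\mid\cF_{t_j}]+\tO\big(m+\sqrt{mu/A}\big),\\
L_{t+u}-L_t&=\sum_{j<n}\E[Y^L_{t_j}\mid\cF_{t_j}]+\tO\big(m+\sqrt{mu/A^2}\big).
\end{aligned}
\end{equation}
Here the first claim of Lemma \ref{means} removes the truncation and bounds the contribution of the two ends. The first statement of the proposition follows from \eqref{sums} and Lemma \ref{means}.

For the second, use induction on $u\le\ell^3A^2$. If $G$ stays in $[A/2,2A]$ before $t+u$, then $R_{t+u}-R_t\lesssim A$ and $L_{t+u}-L_t\lesssim A^{0.4}$. Proposition \ref{balance} and \eqref{flat} then give $G_{t+u}=A+o(A)$, uniformly in $u$.
\end{proof}

We can now identify the slope of the live density, by the argument sketched in the introduction.

\begin{lemma}\label{profile}
Let $t\geq t_*$ and $A=G_t\in[A_0/2,2A_*(t)]$. Then
\[n_t(y)=\frac{y(y+1)}{2A}+\tO\big(A^{1/3}+yA^{-1/3}\big)\qquad\text{for }1\le y\le A^{3/4}.\]
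\end{lemma}

\begin{proof}
Put $\Theta=\ell^2A^2$, which is at most $t/2$, and $r=\lceil A^{2/3}\rceil$.

\emph{Step 1: $G$ is nearly constant on $[t-\Theta,t]$.} Let $s$ be the smallest time in this interval such that $G\in[A/2,2A]$ on $[s,t]$. Proposition \ref{crude}, applied from time $s$, gives $G_s=(1+o(1))A$. By Lemma \ref{free}(iv) and minimality, $s=t-\Theta$. So on $[t-\Theta,t]$ the front moves by $\tO(A)$ and the loss is $\tO(A^{0.4})$. By Proposition \ref{balance}, Lemma \ref{free}(i) and the last bound in \eqref{omega},
\begin{equation}\label{Gconst}
G_s=A+\tO(A^{6/11})\qquad\text{for }t-\Theta\le s\le t.
\end{equation}
The same two bounds show that, at these times, any interval of length $y\le A^{3/4}$ contains $y+\tO(\sqrt y)$ particles.

\emph{Step 2: the conditional ghost density.} Let $\tau_i$ be the time at which particle $i$ is killed, with $\tau_i=0$ for initial ghosts. We may construct the system by first running every particle until it is killed, and then attaching independent walks. Given the first stage, the ghosts are independent, with mean density and tail
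\[w(s,x)=\sum_{i:\ \tau_i\le s}p_{s-\tau_i}\big(x-X_i(\tau_i)\big),\qquad U(s,x)=\sum_{y>x}w(s,y).\]
Since $X_i(\tau_i)\le\max(R_{\tau_i},W)$, the function $w(s,\cdot)$ is non-increasing on $[R_s,\infty)$ for $s\geq t/2$. By \eqref{conc}, if an interval or half-line contains $\cN$ ghosts at an integer time $s$, then the sum of $w(s,\cdot)$ over it is $\cN+\tO(\sqrt{1+\cN})$.

Let $h=U-Aw$, and let $s\in[t-\Theta,t]$ be an integer. By Lemma \ref{regular}, $n_s(3r)\lesssim A^{1/3}$. So the averages of $w$ over $(R_s,R_s+r]$ and $(R_s+2r,R_s+3r]$ are both $1+\tO(A^{-1/3})$. By monotonicity, $w$ satisfies the same estimate at each site between them. At these sites $U=G_s+\tO(r)$. With \eqref{Gconst}, this gives
\begin{equation}\label{hnear}
|h(s,x)|\lesssim A^{2/3}\qquad\text{for }R_s+r\le x\le R_s+2r.
\end{equation}
For $x\geq R_s+\ell A$, both $U(s,x)$ and $Aw(s,x)$ are at most $U(s,x-A)$. So Proposition \ref{local} gives
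\begin{equation}\label{hfar}
|h(s,x)|\lesssim1\qquad\text{for }x\geq R_s+\ell A.
\end{equation}

\emph{Step 3: the maximum principle.} At positive times, ghosts are created only at or behind the front. So $h$ solves the discrete heat equation in the region $x>R_s$, and it is bounded there by a power of $N$. Fix $x>R_t+r$ and run an independent walk $S$. Then $h(t-u,x+S_u)$ is a martingale in real $u$ for as long as $x+S_u>R_{t-u}$. Stop it at the first of the following times:
\begin{itemize}
\item[(a)] the first integer $u$ with $x+S_u\le R_{t-u}+2r$;
\item[(b)] the time $u=\Theta$;
\item[(c)] the first real $u$ with $x+S_u\le R_{t-u}+r$.
\end{itemize}
Since $R_{t-u}$ is non-increasing in $u$, case (c) requires the walk to move by $r$ within a unit of time. This has negligible probability. Otherwise, in case (a) we can use \eqref{hnear}. In case (b), Proposition \ref{local} gives $R_t-R_{t-\Theta}\geq c\ell^2A$, while $|S_\Theta|\le\ell^{3/2}A$ outside a negligible event. So we can use \eqref{hfar}. By optional stopping, $|h(t,x)|\lesssim A^{2/3}$.

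\emph{Step 4.} Let $r<y\le A^{3/4}$. Lemma \ref{regular} gives $n_t(y)\lesssim A^{1/2}$, so $U(t,R_t+y)=A-y+\tO(A^{1/2})$. By Step 3,
\[1-w(t,R_t+y)=y/A+\tO(A^{-1/3}).\]
Also $n_t(y)-n_t(r)=\sum_{r<z\le y}(1-w(t,R_t+z))+\tO(\sqrt y)$. Since $\sqrt y\le yA^{-1/3}$ and $n_t(r)\lesssim A^{1/3}$, the lemma follows for $y>r$. For $y\le r$ it follows from $n_t(r)\lesssim A^{1/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
Suppose that $G$ stays in $[A/2,2A]$ on $[t,s)$, where $s\le t+u$. Proposition \ref{crude} gives $R_s-R_t\lesssim A^{1.45}$ and $L_s-L_t\lesssim A^{0.45}$. By Proposition \ref{balance}, Lemma \ref{free}(i) and \eqref{omega},
\[|G_s-A|\lesssim A^{1.45-5/11}+A^{0.725},\]
which is $o(A)$ because $5/11>0.45$. Induction on $s$ proves the first claim. Thus \eqref{sums} holds, and Lemma \ref{profile} applies at each $t_j$, with $A'=G_{t_j}=(1+o(1))A$ in place of $A$.

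For $s\in[\tau,2\tau]$, summation by parts gives
\[Q_s=\sum_{y\geq1}n_{t_j}(y)\big(q_s(y)-q_s(y+1)\big).\]
By \eqref{kernel}, the terms with $y>\ell d$ are negligible. Optional stopping for a walk started at $1$ gives $\sum_{y\geq1}yq_s(y)=1$. Lemma \ref{profile} and \eqref{kernel} therefore yield
\[Q_s=\frac1{A'}+\tO\Big(\frac{A^{1/3}}\tau+\frac{A^{-1/3}}d\Big)=\frac{1+o(1)}A.\]
By Lemma \ref{means}, the conditional means in \eqref{sums} are $(1+o(1))\tau/(2A)$ and $(1+o(1))\tau/(2A^2)$. The error terms in \eqref{sums} are $\tO(A^{0.925})$ and $\tO(A^{0.425})$, while the main terms have orders $A^{1.45}$ and $A^{0.45}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crowded}]
We first show that, given $\cF_t$ at a crowded time $t$, a loss occurs within time $1+A_0^2$ with probability at least $cA_0^{-2}$. Shift $(t,R_t)$ to $(0,0)$, choose a pair $i,j$ as in the definition of a crowded time, and condition on $\rho=R^{ij}$.

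With probability at least $c$, neither particle jumps during $[0,1]$, except for one jump to the right that brings them together if they start apart. If one of them is killed meanwhile, it is lost. Otherwise, from time $1$ they are independent walks from a common site $a\le4A_0$ above $\rho_1$.

Such a walk meets $\{x\le\rho_s\}$ by time $1+A_0^2$ with probability at least $c$. Write this probability as $\alpha_1+\alpha_2$, according to whether the first meeting is caused by a jump of $\rho$ or by a jump of the walk. Let $\chi_s$ be the probability that the walk has not yet met $\rho$ and is at $\rho_s+1$. Then $\alpha_2=\frac12\int\chi_s\dd s$, the integral being over $[1,1+A_0^2]$.

With probability $\alpha_1^2$, both meetings are caused by $\rho$, and the earlier one is a loss. With probability $\int\chi_s^2\dd s\geq4\alpha_2^2/A_0^2$, one particle jumps to the left while both are live at $\rho+1$, which also causes a loss. This proves the lower bound.

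Fix a starting time and a residue class modulo $1+A_0^2$. Consider the first $A_0^3$ crowded times in this class from the starting time on. The probability that they all occur and none is followed by a loss within time $1+A_0^2$ is at most $(1-cA_0^{-2})^{A_0^3}$, which is negligible. Take a union bound over starting times and classes. Among any $A_0^6$ consecutive crowded times, more than $A_0^3$ lie in one class, so a loss occurs between the first and the last of them. The proposition follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFH1} T.~Blore, D.~G.~M.~Flynn and B.~Hambly, \emph{Particle systems and the supercooled Stefan problem with non-integrable initial data}, arXiv:2507.16703 (2025).

\bibitem{BFH2} T.~Blore, D.~G.~M.~Flynn and B.~Hambly, \emph{Particle systems and the supercooled Stefan problem: Long time behaviour and fluctuations}, arXiv:2611.17200 (2026).

\bibitem{BH} T.~Blore and B.~Hambly, \emph{A transform approach to the supercooled Stefan problem}, arXiv:2609.24297 (2026).

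\bibitem{CS} L.~Chayes and G.~Swindle, \emph{Hydrodynamic limits for one-dimensional particle systems with moving boundaries}, Ann. Probab. \textbf{24} (1996), 559--598.

\bibitem{DNS} F.~Delarue, S.~Nadtochiy and M.~Shkolnikov, \emph{Global solutions to the supercooled Stefan problem with blow-ups: regularity and uniqueness}, Probab. Math. Phys. \textbf{3} (2022), 171--213.

\bibitem{DT} A.~Dembo and L.-C.~Tsai, \emph{Criticality of a randomly-driven front}, Arch. Ration. Mech. Anal. \textbf{233} (2019), 643--699.

\bibitem{ENS} D.~Elboim, D.~Nam and A.~Sly, \emph{The critical one-dimensional multi-particle DLA}, arXiv:2009.02761 (2020).

\bibitem{Freedman} D.~A.~Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. \textbf{3} (1975), 100--118.

\bibitem{KS} H.~Kesten and V.~Sidoravicius, \emph{A problem in one-dimensional diffusion-limited aggregation (DLA) and positive recurrence of Markov chains}, Ann. Probab. \textbf{36} (2008), 1838--1879.

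\bibitem{Munoz} S.~Munoz, \emph{Free boundary regularity and well-posedness of physical solutions to the supercooled Stefan problem}, arXiv:2506.18741 (2025).

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third ed., Springer, 1999.

\bibitem{SR} V.~Sidoravicius and B.~R\'ath, \emph{One-dimensional multi-particle DLA -- a PDE approach}, arXiv:1709.00484 (2017).

\bibitem{Sly} A.~Sly, \emph{On one-dimensional multi-particle diffusion limited aggregation}, In and Out of Equilibrium 3, Progr. Probab., vol.~77, Birkh\"auser, 2021, pp.~755--774.

\end{thebibliography}

\end{document}
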